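\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\hf}{\tfrac{1}{2}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\hq}{\mathsf{h}_Q}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\env}[2]{\langle #1\rangle_{#2}}

\newtheorem{theo}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Structured Relaying for the Gaussian Interference Channel:
Capacity to Within 1.5 Bits for All Channel Gains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats the two-user Gaussian interference channel helped by a relay
that listens in band and reaches the receivers over rate-limited digital links.
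Zhou and Yu approximated the capacity region of this channel in a weak-relay
regime. Their gap grows without bound as the gains into the relay become large
relative to the interference gains. For independent relay links, the restriction
is removed here: an explicit polygon is within 1.5 bits per user of the capacity
region, for all channel gains and all link rates. The converse comes from a
compound interference channel. The achievability scheme is hash-and-forward with
a quantization noise that carries the lattice structure of the interference. For
a broadcasting relay, the gap is at most 5.5 bits on every symmetric channel and
on every strong-interference channel, however strong the relay, and an explicit
gain-dependent gap holds on all other channels. A generalized-degrees-of-freedom
analysis shows that the earlier outer bound is not within a constant of capacity
when the relay is strong.
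\end{abstract}

\section{Introduction}

A relay placed between two cells hears a mixture of the signals of both base
stations. If it can describe this mixture to the two mobiles on a separate band,
each mobile can use the description both to strengthen its own signal and to
remove interference. Such a relay is often mounted higher than the mobiles and
has a better antenna, so it may hear the base stations much better than the
mobiles do.

This favorable situation is the harder one to analyze. A strong relay observes
components of the interfering signal that lie below the noise at the mobile it
is trying to help. A fine quantizer wastes the relay link on these components. A
coarse quantizer discards them, but it also discards the useful signal beneath
them. The purpose of this paper is to resolve this conflict and to approximate
the capacity region with no assumption on the strength of the relay.

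\subsection{Related Work}

Without a relay, Han--Kobayashi coding \cite{HK} is within half a bit per real
dimension of capacity \cite{ETW}. For a relay with in-band reception and one
digital link shared by both receivers, Razaghi \emph{et al.} \cite{RHZYC}
combined it with generalized hash-and-forward (GHF), a form of noisy network
coding \cite{NNC}. They obtained a gap of 1.95 bits when the link rate is below
a channel-dependent threshold.

The closest work is that of Zhou and Yu \cite{ZY}, who allow arbitrary link
rates. Let $g_i$ be the gain from transmitter $i$ to the relay, let $h_{12}$ and
$h_{21}$ be the interference gains, and put
$\rho=\max\{g_1^2/h_{12}^2,\,g_2^2/h_{21}^2\}$. For two independent relay links,
\cite[Theorem~3]{ZY} gives the capacity region to within
\begin{equation}\label{eq:ZY}
\hf\log\Bigl(2+\frac{\rho+\sqrt{\rho^2+16\rho+16}}{2}\Bigr)
\end{equation}
bits, and \cite[Corollary~1]{ZY} carries this gap over to a degraded broadcast
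link. The gap is bounded only in the \emph{weak-relay regime}, where $\rho$ is
bounded. The rest of the parameter space is left open in \cite{ZY}, with the
suggestion that lattices might be of use.

Approximations are also known for several neighboring models. These include
conferencing receivers \cite{WT}, a symmetric channel whose relay both receives
and transmits out of band \cite{TY}, and an in-band relay that hears only one
transmitter \cite{BPY}. For a symmetric in-band relay, the generalized degrees
of freedom (GDoF) are found in \cite{CS,GCS}.

Several existing ideas are used below. The three-layer input and the form of the
converse come from the work of Raja, Prabhakaran and Viswanath on the compound
interference channel \cite{RPV}, which builds on the genie of Telatar and Tse
\cite{TT}. Lattice or modulo operations at a relay appear in \cite{NG,SD,GDY}.
Obtaining a lattice code by conditioning a Gaussian vector on its coset is the
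dithered shaping of Campello, Dadush and Ling \cite{CDL}. Our analysis of it
combines lattice averaging \cite{Siegel,Loeliger} with the device of revealing
bin indices as common randomness \cite{YAG}.

\subsection{Main Contributions}

\subsubsection{Constant Gap for All Channel Gains}
For independent relay links, Theorem~\ref{th:main} determines the capacity
region to within
\begin{equation}\label{eq:headline}
\hf\log\bigl(4+\min\{\rho,4\}\bigr)\le 1.5
\end{equation}
bits per user. No set of gains is excluded. The gap is smaller than
\eqref{eq:ZY} for every $\rho>0$.

\subsubsection{A Compound-Channel Outer Bound}
The help that a receiver gets is limited both by the rate of its link and by
what the relay observes. We regard these limits as two states of a compound
channel, which one code must serve simultaneously. This gives constraints that
are absent from \cite{ZY}. They are necessary: the outer bound of \cite{ZY} can
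exceed capacity by an unbounded amount.

\subsubsection{Structured Quantization Noise}
The layer of interference that the relay sees and the receiver does not is drawn
from a lattice. The quantization noise contains an independent copy of this
layer. The sum of two such vectors has at most half a bit more entropy per
dimension than one of them; in the language of \cite{Tao}, they have small
doubling. The description therefore reveals little about the unwanted layer, yet
it keeps the signal that lies between the lattice points. The two users employ
independent random lattices. Nothing has to be aligned, so arithmetic properties
of the gains play no role.

\subsubsection{Broadcasting Beyond the Weak-Relay Regime}
When the relay is strong, a broadcast link can be unboundedly worse than
independent links of the same rates. We give a separate outer bound for any
combination of common and private links. It is tight to within 5.5 bits for all
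symmetric channels and all strong-interference channels. On the other channels,
one of the two users may incur an explicit gain-dependent term
(Theorem~\ref{th:bc}). We do not obtain a universal constant for a broadcasting
relay on all channels.

\subsection{Organization of This Paper}

Section~\ref{sec:ind} treats independent relay links and proves the main
theorem. Section~\ref{sec:bc} treats the broadcasting relay and the GDoF.
Section~\ref{sec:conc} concludes. The converse proofs and the entropy estimates
are in the appendices.

\section{Gaussian Relay-Interference Channel: Independent Relay Links}
\label{sec:ind}

\subsection{Channel Model and Definitions}

The two receivers and the relay observe
\begin{align*}
Y_1&=h_{11}X_1+h_{21}X_2+Z_1,\\
Y_2&=h_{22}X_2+h_{12}X_1+Z_2,\\
Y_R&=g_1X_1+g_2X_2+Z_R .
\end{align*}
The gains are arbitrary real numbers, the noises are independent standard
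Gaussians, and each input has average power at most one. Transmitter $i$ maps an
independent uniform message of rate $R_i$ to a codeword of length $n$. The relay
sends receiver $i$ a function $V_i$ of $Y_R^n$ that takes at most $2^{n\C_i}$
values. Requiring the relay to be causal only adds a delay of one block.
Logarithms are to base 2.

An outer bound is \emph{within $(\delta_1,\delta_2)$ bits of capacity} if
$((R_1-\delta_1)^+,(R_2-\delta_2)^+)$ lies in the capacity region whenever
$(R_1,R_2)$ lies in the outer bound.

Throughout, $i\in\{1,2\}$, and $k=3-i$ is the other user. Let $\SNR_i=h_{ii}^2$
and $\INR_i=h_{ik}^2$, and define
\begin{equation*}
a_i=\frac{1}{1+\INR_i},\qquad b_i=\frac{1}{1+\INR_i+g_i^2},\qquad
\rho_i=\frac{g_i^2}{1+\INR_i},\qquad \Delta_i=h_{ii}g_k-h_{ki}g_i .
\end{equation*}
Note that $\rho_i\le\rho$. If $X_i$ and $X_k$ are independent Gaussians with
variances $x$ and $y$, the information that they convey to $Y_i$ and to
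$(Y_i,Y_R)$ is, respectively,
\begin{align*}
f_i(x,y)&=\hf\log\bigl(1+\SNR_i\,x+\INR_k\,y\bigr),\\
F_i(x,y)&=\hf\log\bigl(1+(\SNR_i+g_i^2)x+(\INR_k+g_k^2)y+\Delta_i^2xy\bigr).
\end{align*}
Call the auxiliary rates $(w_1,u_1,w_2,u_2)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
0\le w_i\le\hf\log(1+\INR_i),\qquad 0\le u_i\le\hf\log(1+\rho_i).
\end{equation}
Put $(t_{i,0},t_{i,1},t_{i,2})=(0,\,w_i,\,w_i+u_i)$ and
$(v_{i,0},v_{i,1},v_{i,2})=(1,a_i,b_i)$. For a function $\phi(x,y)$, write
\begin{equation}\label{eq:env}
\env{\phi}{i}=\min_{j,l\in\{0,1,2\}}
\bigl\{t_{i,j}+t_{k,l}+\phi(v_{i,j},v_{k,l})\bigr\}.
\end{equation}

The coding schemes treat $m$ channel uses as one letter. For a random vector $A$
in $\mathbb{R}^{md}$ we use the normalized differential entropy
$\hh(A)=\frac1m h(A)-\frac d2\log(2\pi e)$. For discrete variables we use
$\HH=\frac1mH$. Thus a white Gaussian vector in $\mathbb{R}^m$ with variance $v$
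per coordinate has $\hh=\hf\log v$. The subscript in $\hq$ denotes further
conditioning on a time-sharing variable $Q$. The signs $\lesssim$ and $\gtrsim$
denote inequalities up to an additive term that vanishes as $m\to\infty$, with
the channel fixed.

\subsection{Outer Bound and Achievable Rate Region}

\begin{theo}[Capacity Region Outer Bound]\label{th:outer}
The capacity region is contained in the set $\mathcal{O}$ of nonnegative pairs
$(R_1,R_2)$ that satisfy, for some admissible $(w_1,u_1,w_2,u_2)$ and $i=1,2$,
\begin{align}
R_i&\le\env{f_i}{i}-w_k+\C_i,\label{eq:O1}\\
R_i&\le\env{F_i}{i}-w_k-u_k.\label{eq:O2}
\end{align}
\end{theo}

\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

Each of \eqref{eq:O1} and \eqref{eq:O2} stands for nine linear inequalities.
Hence $\mathcal{O}$ is a polygon, the projection of an explicit polytope in six
variables. As an example, add \eqref{eq:O1} with $j=l=0$ for both users,
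\eqref{eq:O2} with $j=l=1$ for user 1, and \eqref{eq:O2} with $j=l=2$ for user
2. The auxiliary rates cancel, leaving
\begin{equation}\label{eq:new}
2R_1+2R_2\le f_1(1,1)+f_2(1,1)+F_1(a_1,a_2)+F_2(b_2,b_1)+\C_1+\C_2 .
\end{equation}
Section~\ref{sec:gdof} shows that the bounds of \cite{ZY} do not imply
\eqref{eq:new}, even up to a constant.

The coding theorem that we need is known. It is GHF \cite[Theorem~1]{RHZYC} or,
with several descriptions, noisy network coding with interference treated as
noise \cite[Theorem~3]{NNC}. We state it for additive test channels.

\begin{theo}[Achievable Rate Region]\label{th:ghf}
Let $X_1$, $X_2$ and finitely many $N_\tau$ be random vectors in $\mathbb{R}^m$
that are conditionally independent given $Q$. Assume $\E\|X_i\|^2\le m$. Assume
that each $N_\tau$ has finite power and contains an independent white Gaussian
summand. Define the descriptions $\hat Y_\tau=Y_R+N_\tau$. Suppose that, for
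each $\tau$ in a set $\cD_i$, the links deliver to receiver $i$ random bin
indices of description $\tau$ at a total rate of $c_{i,\tau}$ bits per channel
use. Then $(R_1^+,R_2^+)$ is in the capacity region, where
\begin{equation}\label{eq:ghf}
R_i=\min_{\cS\subseteq\cD_i}\Bigl\{\hq(Y_i,\hat Y_{\cD_i\setminus\cS})
+\sum_{\tau\in\cS}\bigl(c_{i,\tau}+\hq(N_\tau)\bigr)\Bigr\}
-\hq(Y_i,\hat Y_{\cD_i}\mid X_i).
\end{equation}
\end{theo}

\begin{IEEEproof}
We recall the argument in order to identify the form \eqref{eq:ghf}.

\emph{Encoding}: Draw a time-sharing sequence of $n$ letters. Given this
sequence, draw independent random codebooks for the two inputs and for each
description. The codebook for $\hat Y_\tau$ has rate just above
$\hq(\hat Y_\tau)-\hq(N_\tau)$ per channel use. The relay selects from each
codebook a word that is typical with its observation, and sends independent
random hashes of the selected indices.

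\emph{Decoding}: Receiver $i$ seeks the unique message whose codeword is typical
with its observation and with some description words that have the received
hashes. Consider a wrong message for which the description indices are wrong
exactly on $\cS$, and put $\cS^c=\cD_i\setminus\cS$. Such a candidate matches the
hashes with probability $2^{-nm\sum_{\tau\in\cS}c_{i,\tau}}$. It passes the
typicality test with a probability whose exponent per channel use is
\begin{equation*}
\tfrac1m I(X_i;Y_i,\hat Y_{\cS^c}\mid Q)+\sum_{\tau\in\cS}\hq(\hat Y_\tau)
-\hq(\hat Y_\cS\mid X_i,Y_i,\hat Y_{\cS^c}).
\end{equation*}
The union bound gives \eqref{eq:ghf}. Continuous alphabets and the power
constraints are handled by the usual discretization \cite[Section~3.4]{EGK}.
\end{IEEEproof}

\subsection{Constant Gap for All Channel Gains}\label{sec:scheme}

We now choose the distributions in Theorem~\ref{th:ghf}. A \emph{random lattice
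of scale $\gamma$} is a Haar-distributed lattice in $\mathbb{R}^m$, $m\ge2$, of
covolume $(2\pi e)^{m/2}2^{m\gamma}$. Fix admissible auxiliary rates. The
Gaussian vectors and lattices introduced next are mutually independent, and
variances are per coordinate.

\emph{Inputs}: Let
\begin{equation*}
X_i=W_i+U_i+P_i,
\end{equation*}
where the three layers are white Gaussian with variances $1-a_i$,
$s_i:=a_i-b_i$, and $b_i$. The layer $U_i$ is below the noise at the other
receiver, and $P_i$ is below the noise at the relay as well. Let $\Gamma_i$ and
$\Lambda_i$ be random lattices of scales
\begin{equation*}
\hf\log(1-a_i)-w_i\qquad\text{and}\qquad \gamma_i:=\hf\log s_i-u_i .
\end{equation*}
The variable $Q$ contains the four lattices and the cosets
\begin{equation*}
W_i \bmod\Gamma_i,\qquad (W_i+U_i)\bmod\Lambda_i,\qquad i=1,2 .
\end{equation*}
Given $Q$, the first two layers thus behave as lattice codewords of rates $w_i$
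and $u_i$.

\emph{Quantization noise}: The \emph{structured noise} for receiver $i$ is
\begin{equation}\label{eq:noise}
N_i=\tilde g_k\tilde U_k+\tilde Z_k,\qquad
\tilde g_k=\frac{g_k}{1+\INR_kb_k},
\end{equation}
where $\tilde U_k$ and $\tilde Z_k$ are white Gaussian with variances
\begin{equation*}
\tilde s_k=s_k\,\frac{1+\INR_kb_k}{1+\INR_ka_k},\qquad
\sigma_k^2=1+\frac{g_k^2b_k}{1+\INR_kb_k}.
\end{equation*}
The coset $\tilde U_k\bmod\Lambda_k$ is added to $Q$. Note that $\Lambda_k$ is
the lattice of the \emph{interfering} user. The variances make $N_i$ a copy of
the fluctuation that remains in $Y_R$ when $(X_i,W_k,Y_i)$ is known.

Each coset involves only one input or one noise, so the conditional independence
required by Theorem~\ref{th:ghf} holds. If $h_{ik}=0$ or $g_i=0$, then $W_i$ or
$U_i$ vanishes, and its rate is zero by \eqref{eq:adm}. That layer, its lattice
and its copies are then omitted.

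\begin{theo}[Constant Gap for All Channel Gains]\label{th:main}
For all real channel gains and all $\C_1,\C_2\ge0$, the outer bound
$\mathcal{O}$ is within $(\delta_1,\delta_2)$ bits of capacity, where
\begin{equation*}
\delta_i=\hf\log\bigl(4+\min\{\rho_k,4\}\bigr)\le 1.5 .
\end{equation*}
\end{theo}

\begin{IEEEproof}
Take $(R_1,R_2)\in\mathcal{O}$ and build the inputs from its auxiliary rates.
Link $i$ carries a hash of $\hat Y_i=Y_R+N_i$. If $\rho_k>4$, let $N_i$ be the
structured noise \eqref{eq:noise}. Otherwise let $N_i$ be standard Gaussian.

Consider user 1. Lemmas~\ref{lem:input} and~\ref{lem:noise} in
Appendix~\ref{app:ineq} give
\begin{equation}\label{eq:three}
\hq(Y_1)\gtrsim\env{f_1}{1},\qquad \hq(Y_1,Y_R)\gtrsim\env{F_1}{1},\qquad
\HH(W_2\mid Q)\lesssim w_2,
\end{equation}
and, for either choice of $N_1$,
\begin{equation*}
\hq(Y_1,\hat Y_1\mid X_1,W_2)\lesssim\delta_1+\min\{\hq(N_1),u_2\}.
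\end{equation*}
Removing the conditioning on $W_2$ costs at most $\HH(W_2\mid Q)$, so
\begin{equation*}
\hq(Y_1,\hat Y_1\mid X_1)\lesssim w_2+\delta_1+\min\{\hq(N_1),u_2\}.
\end{equation*}
Conditioning on $N_1$ shows that $\hq(Y_1,\hat Y_1)\ge\hq(Y_1,Y_R)$. The two
terms of \eqref{eq:ghf} therefore satisfy
\begin{align*}
\hq(Y_1)+\C_1+\hq(N_1)-\hq(Y_1,\hat Y_1\mid X_1)
&\gtrsim\env{f_1}{1}-w_2+\C_1-\delta_1,\\
\hq(Y_1,\hat Y_1)-\hq(Y_1,\hat Y_1\mid X_1)
&\gtrsim\env{F_1}{1}-w_2-u_2-\delta_1 .
\end{align*}
By \eqref{eq:O1} and \eqref{eq:O2}, both right-hand sides are at least
$R_1-\delta_1$. The same argument, with the same inputs, applies to user 2. Let
$m\to\infty$ and use the fact that the capacity region is closed.
\end{IEEEproof}

Since $\rho_k\le\rho$, the theorem implies \eqref{eq:headline}. This is below
\eqref{eq:ZY} because $\sqrt{\rho^2+16\rho+16}>\rho+4$ for $\rho>0$. Setting
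$\C_2=0$ also gives a constant gap for the single-link channel of
\cite[Theorem~4]{ZY}, without the weak-relay condition assumed there.

\section{Gaussian Relay-Interference Channel With a Broadcasting Relay}
\label{sec:bc}

Now let the relay send, in addition to $V_1$ and $V_2$, a message $V_0$ of rate
$\C_0$ to both receivers. The shared link of \cite{RHZYC} is the case
$\C_1=\C_2=0$. The degraded broadcast link of \cite{ZY} is the case $\C_1=0$, in
which the weaker receiver gets rate $\C_0$ and the stronger one gets
$\C_0+\C_2$. A strong relay must divide the common link between information that
serves both receivers and information that serves only one.

\subsection{Capacity Region to Within a Constant Gap Beyond the Weak-Relay Regime}

\begin{theo}[Outer Bound for a Broadcasting Relay]\label{th:bcouter}
The capacity region is contained in the set $\mathcal{O}_B$ of nonnegative pairs
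$(R_1,R_2)$ with the following property. There are admissible auxiliary rates
and $\nu_0,\nu_1,\nu_2\ge0$ with $\nu_0+\nu_1+\nu_2\le\C_0$ such that, with
$\C_i'=\C_i+\nu_i$ and for $i=1,2$,
\begin{align}
R_i&\le\env{f_i}{i}-w_k+\C_i'+\nu_0,\label{eq:B1}\\
R_i&\le\env{F_i}{i}-w_k-u_k,\label{eq:B2}\\
R_i&\le t_{i,j}+f_i(v_{i,j},a_k)+\C_i',\qquad j=1,2,\label{eq:B3}\\
u_i&\le f_i(a_i,a_k)+\C_i'.\label{eq:B4}
\end{align}
\end{theo}

\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

\begin{theo}[Gap for a Broadcasting Relay]\label{th:bc}
Define
\begin{equation*}
\eta_i=\frac{\SNR_i}{1+\INR_i},\qquad r_i=\frac{1+\rho_i}{1+\rho_k}.
\end{equation*}
For all real channel gains and all $\C_0,\C_1,\C_2\ge0$, the outer bound
$\mathcal{O}_B$ is within $(\delta_1,\delta_2)$ bits of capacity for each of the
following two choices:
\begin{align}
\delta_i&=\hf\log(4+\rho_k), && i=1,2;\label{eq:gapA}\\
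\delta_i&=5+\hf\log\bigl(1+\min\{\eta_i,r_i\}\bigr), && i=1,2.\label{eq:gapB}
\end{align}
\end{theo}

\begin{IEEEproof}
For \eqref{eq:gapA}, use one description with standard Gaussian noise and send
an independent hash of it on each link. This is the incremental relaying of
\cite{ZY}. Receiver $i$ obtains hashes of total rate
$\C_0+\C_i\ge\C_i'+\nu_0$. The proof of Theorem~\ref{th:main} then applies, with
\eqref{eq:B1}, \eqref{eq:B2} and Lemma~\ref{lem:noise}(a).

For \eqref{eq:gapB}, the relay uses the two structured descriptions and a third
one, whose noise masks the middle layers of both users. The analysis is in
Appendix~\ref{app:bc}.
\end{IEEEproof}

The gap \eqref{eq:gapA} improves \cite[Corollary~1]{ZY} for every $\rho>0$. The
gap \eqref{eq:gapB} depends on the imbalance of the relay gains and not on their
size. It is at most 5.5 bits for both users when $\rho_1=\rho_2$, which includes
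every symmetric channel. The same holds under strong interference, where
$\INR_i\ge\SNR_i$ for $i=1,2$. Since $r_1r_2=1$, at least one user has a gap of
at most 5.5 bits on every channel.

\subsection{Generalized Degrees of Freedom}\label{sec:gdof}

Consider the symmetric channel with $\SNR_i=\SNR$, $\INR_i=\SNR^\alpha$ and
$g_i^2=\SNR^\beta$. Let $\C_1=\C_2=\frac\kappa2\log\SNR$ and
$\C_0=\frac{\kappa_0}2\log\SNR$. Let $d_{\rm sum}$ be the limit of the sum
capacity divided by $\hf\log\SNR$ as $\SNR\to\infty$. The range $\beta\le\alpha$
is treated in \cite[Corollary~2]{ZY}. The following result covers the other
range. We exclude $\alpha=1$, where the exponents do not determine the size of
$\Delta_i$.

\begin{corollary}\label{cor:gdof}
Let $\beta\ge\alpha\ge0$ and $\alpha\ne1$. Put $M=\max\{1,\alpha\}$,
$L=\max\{1,\beta\}$, $p=(1-\alpha)^+$ and
$\psi=\min\{1,\max\{\alpha,1-\alpha\}\}$. Then
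\begin{equation}\label{eq:gdof}
d_{\rm sum}=\min\Bigl\{2(\psi+\kappa+\kappa_0),\ \ L+M,\ \
M+p+2\kappa+\kappa_0,\ \ \frac{L+M}{2}+p+\kappa+\kappa_0\Bigr\}.
\end{equation}
\end{corollary}

\begin{IEEEproof}
See Appendix~\ref{app:gdof}.
\end{IEEEproof}

As an example, take $\alpha=2$ and $\beta=4$. With independent links and
$\kappa=2$, formula \eqref{eq:gdof} gives $d_{\rm sum}=5$, and the binding
constraint is \eqref{eq:new}. In \cite[Theorem~1]{ZY}, the individual bounds for
this channel have exponent 3, all sum-rate bounds have exponent at least 6, and
all bounds on $2R_1+R_2$ and $R_1+2R_2$ have exponent at least 10. That outer
bound therefore admits the GDoF pair $(3,3)$, and no scheme can come within a
constant of it.

If the two links are replaced by one shared link with $\kappa_0=2$, then
$d_{\rm sum}=4$. The approximate equivalence of broadcast and independent links
found in \cite{ZY} thus fails outside the weak-relay regime.

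\section{Conclusion}\label{sec:conc}

With independent relay links, the capacity region of the Gaussian
relay-interference channel has been determined to within 1.5 bits per user for
every choice of parameters. Hash-and-forward suffices, provided that its
quantization noise shares the lattice structure of the interference. We make no
claim that 1.5 is the best possible constant.

For a broadcasting relay, the gap is constant on all symmetric and all
strong-interference channels. The case not settled here is a common link on a
channel where $\eta_i$ and $r_i$ are both large for the same user.

\appendix

\subsection{Proof of Theorems~\ref{th:outer} and~\ref{th:bcouter}}
\label{app:outer}

Fix a code of length $n$. In this appendix all signals are sequences of length
$n$, and $\epsilon_n\to0$ is the term from Fano's inequality. With fresh standard
Gaussian noises $Z_i'$ and $Z_i''$, define the genies
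\begin{equation*}
S_{i,0}=\text{constant},\qquad S_{i,1}=h_{ik}X_i+Z_i',\qquad
S_{i,2}=(S_{i,1},\ g_iX_i+Z_i'').
\end{equation*}
Define $w_i$ and $u_i$ through $nt_{i,j}=I(X_i;S_{i,j})$.

After subtracting means, estimate $X_i$ from $S_{i,j}$ letter by letter, using
the linear filter that is optimal for an input of unit variance. The errors of
the two users are independent, and their time-averaged variances are at most
$v_{i,j}$. The Gaussian maximum-entropy bound and the concavity of $\log\det$
give
\begin{align}
I(X_1,X_2;Y_1\mid S_{1,j},S_{2,l})&\le nf_1(v_{1,j},v_{2,l}),\label{eq:maxent}\\
I(X_1,X_2;Y_1,Y_R\mid S_{1,j},S_{2,l})&\le nF_1(v_{1,j},v_{2,l}).\nonumber
\end{align}
The same reasoning, applied to $nw_i=I(X_i;S_{i,1})$ and
$nu_i=I(X_i;g_iX_i+Z_i''\mid S_{i,1})$, gives \eqref{eq:adm}.

For $Y=Y_1$ or $Y=(Y_1,Y_R)$, giving the genies to the receiver shows that
\begin{equation*}
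I(X_1,X_2;Y)\le nt_{1,j}+nt_{2,l}+I(X_1,X_2;Y\mid S_{1,j},S_{2,l}).
\end{equation*}
Moreover, $I(X_2;Y_1\mid X_1)=nw_2$ and $I(X_2;Y_1,Y_R\mid X_1)=n(w_2+u_2)$.
Subtracting, and minimizing over $j$ and $l$, we obtain
\begin{equation}\label{eq:twostates}
I(X_1;Y_1)\le n\bigl(\env{f_1}{1}-w_2\bigr),\qquad
I(X_1;Y_1,Y_R)\le n\bigl(\env{F_1}{1}-w_2-u_2\bigr).
\end{equation}

(i) \emph{Independent links}: Fano's inequality gives
\begin{equation*}
n(R_1-\epsilon_n)\le I(X_1;Y_1,V_1)
\le\min\{I(X_1;Y_1)+n\C_1,\ I(X_1;Y_1,Y_R)\}.
\end{equation*}
With \eqref{eq:twostates}, this yields \eqref{eq:O1} and \eqref{eq:O2} up to
$\epsilon_n$.

(ii) \emph{Broadcasting relay}: The bound \eqref{eq:B2} follows as in (i). Let
$S=(S_{1,1},S_{2,1})$, and define
\begin{equation*}
n\nu_0=I(S;V_0),\qquad n\nu_i=I(X_i;V_0\mid S).
\end{equation*}
The inputs are independent given $S$, so $n\nu_2\le I(X_2;V_0\mid S,X_1)$. Hence
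$n(\nu_0+\nu_1+\nu_2)\le H(V_0)\le n\C_0$.

The triples $(X_1,h_{21}X_2+Z_1,V_0)$ and $(X_1,S_{2,1},V_0)$ have the same law.
Therefore
\begin{equation*}
I(X_1;V_0\mid Y_1)\le I(X_1,Y_1;V_0)=I(X_1,S_{2,1};V_0)=I(X_1,S;V_0)
=n(\nu_0+\nu_1).
\end{equation*}
Together with $H(V_1\mid V_0)\le n\C_1$ and \eqref{eq:twostates}, this gives
\eqref{eq:B1}.

For $j=1,2$, give $(S_{1,j},S_{2,1})$ to receiver 1. Then
\begin{equation*}
n(R_1-\epsilon_n)\le nt_{1,j}+I(X_1;V_0\mid S_{1,j},S_{2,1})
+I(X_1;Y_1\mid V_0,S_{1,j},S_{2,1})+H(V_1\mid V_0).
\end{equation*}
The first mutual information equals
$H(V_0\mid S_{1,j},S_{2,1})-H(V_0\mid X_1,S_{2,1})$, which is at most $n\nu_1$.
The second is at most $h(Y_1\mid S_{1,j},S_{2,1})-h(Z_1)$, which is bounded by
\eqref{eq:maxent}. This gives \eqref{eq:B3}. Finally,
$n(w_1+u_1)=I(X_1;S_{1,2})$ is at most the entropy $nR_1$ of the message, so
\eqref{eq:B3} with $j=1$ gives \eqref{eq:B4}.

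One may instead define a degraded link by requiring only that $V_0$ be a
function of a message $V_2$ of rate $\C_0+\C_2$. The proof covers this case too,
once $\C_0-H(V_0)/n$ is added to $\nu_2$.

In both (i) and (ii), user 2 is treated symmetrically with the same auxiliary
parameters. These parameters lie in a compact set. Passing to a convergent
subsequence as $n\to\infty$ completes the proof.

\subsection{Useful Inequalities}\label{app:ineq}

We use Siegel's mean value theorem \cite{Siegel}. If $\Lambda$ is a
Haar-distributed lattice of covolume $V$ in $\mathbb{R}^m$, $m\ge2$, and
$\varphi\ge0$ is measurable, then
$\E\sum_{\lambda\in\Lambda\setminus\{0\}}\varphi(\lambda)=V^{-1}\int\varphi$.

\begin{lemma}\label{lem:coset}
Let $(A,Y)=(A_1,\dots,A_\ell,Y)$ consist of $m$ independent copies of a fixed
nonsingular Gaussian tuple, with each $A_j\in\mathbb{R}^m$. The component $Y$ may
be absent. Take independent random lattices of scales
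$\gamma^{(1)},\dots,\gamma^{(\ell)}$, independent of $(A,Y)$. Let $D$ consist of
these lattices and of the coset of each $A_j$ modulo the $j$th lattice. Write
$\gamma(\cS)=\sum_{j\in\cS}\gamma^{(j)}$. Then, with $\cS$ ranging over all
subsets of $\{1,\dots,\ell\}$, including the empty set,
\begin{align}
\HH(A\mid Y,D)&\lesssim\max_\cS\{\hh(A_\cS\mid A_{\cS^c},Y)-\gamma(\cS)\},
\label{eq:L1}\\
\hh(Y\mid D)&\gtrsim\min_\cS\{\hh(A_\cS,Y)-\gamma(\cS)\}.\label{eq:L2}
\end{align}
\end{lemma}

\begin{IEEEproof}
Given $(Y,D)$, the vector $A$ is supported on a coset of the product lattice,
with probabilities proportional to the Gaussian density $p(\cdot\mid Y)$. Thus
\begin{equation*}
H(A\mid Y,D)=\E\log\sum_\lambda\frac{p(A+\lambda\mid Y)}{p(A\mid Y)},
\end{equation*}
where $\lambda=(\lambda_1,\dots,\lambda_\ell)$ runs over the product lattice. Fix
$(A,Y)$ and group the terms by $\cS=\{j:\lambda_j\ne0\}$. Let $V_\cS$ be the
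product of the covolumes indexed by $\cS$. By Siegel's theorem, applied to one
lattice at a time, the group $\cS$ has average
\begin{equation*}
\frac{p(A_{\cS^c}\mid Y)}{V_\cS\,p(A\mid Y)}=2^{\xi_\cS},\qquad
\xi_\cS=-\log p(A_\cS\mid A_{\cS^c},Y)-\log V_\cS ,
\end{equation*}
with $\xi_\emptyset=0$. Jensen's inequality gives
\begin{equation*}
H(A\mid Y,D)\le\E\log\sum_\cS2^{\xi_\cS}
\le\ell+\max_\cS\E\xi_\cS+\sum_\cS\sqrt{\operatorname{Var}\xi_\cS}.
\end{equation*}
Each $\xi_\cS$ has mean $m[\hh(A_\cS\mid A_{\cS^c},Y)-\gamma(\cS)]$ and variance
$O(m)$. This proves \eqref{eq:L1}.

For fixed lattices, the density of $(A,Y)$ is the product of three factors: the
density of the cosets on the quotient torus, the conditional density of $Y$, and
the conditional probability of $A$. The differential entropy of the cosets is at
most the logarithm of the volume of the torus. Hence
\begin{equation*}
\hh(A,Y)\le\gamma(\{1,\dots,\ell\})+\hh(Y\mid D)+\HH(A\mid Y,D).
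\end{equation*}
Substituting \eqref{eq:L1} and replacing $\cS$ by its complement gives
\eqref{eq:L2}.
\end{IEEEproof}

The next two lemmas concern the construction of Section~\ref{sec:scheme}. They
are stated for receiver 1 and hold equally with the users exchanged.

\begin{lemma}\label{lem:input}
We have $\HH(W_2\mid Q)\lesssim w_2$. Let $Y$ consist of finitely many fixed
linear combinations of $X_1$ and $X_2$, each with its own independent white
Gaussian noise. Let $\phi(x,y)$ be $\hf\log\det$ of the covariance of one
coordinate of $Y$ when the inputs are independent with variances $x$ and $y$.
Then $\hq(Y)\gtrsim\env{\phi}{1}$.
\end{lemma}

\begin{IEEEproof}
The first claim is \eqref{eq:L1} with $A=W_2$. For the second, note that given
the lattices, the cosets belonging to quantization noises are independent of the
inputs, of their cosets and of $Y$. They can therefore be ignored.

Put $B_i=W_i+U_i$ and apply \eqref{eq:L2} to $A=(W_1,B_1,W_2,B_2)$. For any
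$\cS$, the quantity $\hh(A_\cS)-\gamma(\cS)$ is a sum of one contribution from
each user, and $\hh(Y\mid A_\cS)$ is $\phi$ evaluated at the conditional
variances of the inputs. The possibilities for user $i$ are
\begin{equation*}
\begin{array}{c|c|c}
\text{variables in }\cS&\text{contribution}&
\text{conditional variance of }X_i\\ \hline
\text{none}&0&1\\
W_i&w_i&a_i\\
W_i,\ B_i&w_i+u_i&b_i\\
B_i&u_i+\hf\log\frac{1-b_i}{a_i-b_i}&b_i
\end{array}
\end{equation*}
Since $(1-b_i)/(a_i-b_i)\ge1/a_i\ge2^{2w_i}$, the last row never gives a smaller
value than the third. The first three rows give \eqref{eq:env}.
\end{IEEEproof}

\begin{lemma}\label{lem:noise}
Let $K=\hq(Y_1,\,Y_R+N_1\mid X_1,W_2)$.

(a) If $N_1$ is standard Gaussian, then $\hq(N_1)=0$ and
$K\le\hf\log(4+\rho_2)$.

(b) If $N_1$ is the structured noise \eqref{eq:noise}, then
\begin{equation}\label{eq:K}
K\lesssim\tfrac32+\min\{\hq(N_1),\,u_2\}.
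\end{equation}

(c) The structured noise has variance at most $1+\rho_2$. Also
$\sigma_2^2\le2$ and $\HH(\tilde U_2\mid Q)\lesssim u_2$. Let $N_1'$ be built in
the same way from fresh Gaussian vectors, with its coset modulo the same
$\Lambda_2$ added to $Q$. Then
\begin{equation}\label{eq:double}
\hq(N_1'-N_1)\lesssim\hq(N_1')+1 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Write $c=h_{21}$, and drop the subscript 2 from the other quantities of user 2.
After the contributions of $X_1$ and $W_2$ are subtracted, $Y_1$ and $Y_R$ become
\begin{equation*}
Y'=c(U+P)+Z_1,\qquad Y_R'=g(U+P)+Z_R .
\end{equation*}
We use repeatedly that $c^2a\le1$ and $(c^2+g^2)b\le1$.

(a) The covariance of $(Y',Y_R'+N_1)$ has determinant
$2(1+c^2a)+g^2a\le4+\rho_2$. Dropping the conditioning proves the claim.

(b) If $g=0$, then $N_1$ is standard Gaussian and $u=0$, so (b) and (c) follow
at once. Assume $g\ne0$. Put $\theta=gcb/(1+c^2b)$ and
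$Z'=gP+Z_R-\theta(cP+Z_1)$. Then
\begin{equation*}
Y_R'=\theta Y'+\tilde gU+Z' .
\end{equation*}
Before conditioning on $Q$, all these vectors are jointly Gaussian. The vector
$Z'$ is independent of $(U,Y')$ and has variance $\sigma^2$, and
\begin{equation*}
\operatorname{Var}(U\mid Y')=s-\frac{c^2s^2}{1+c^2a}=\tilde s\in[s/2,\,s].
\end{equation*}
Define
\begin{equation*}
\mu=\min\bigl\{\hf\log(\tilde g^2\tilde s+\sigma^2),\ \
\hf\log(\tilde s\sigma^2)-\gamma\bigr\}.
\end{equation*}
Applying \eqref{eq:L2} with $A=\tilde U$ and $Y=N_1$ gives
\begin{equation}\label{eq:mu}
\hq(N_1)\gtrsim\mu .
\end{equation}

Let $T=U+\tilde U$ and $Z=Z'+\tilde Z$, and let $D=(\Lambda,\,T\bmod\Lambda)$.
The key observation is that $D$ is a function of $(W_2,Q)$, because $Q$ contains
the cosets of both $W_2+U$ and $\tilde U$. Hence
\begin{equation}\label{eq:Ksplit}
K\le\hf\log(1+c^2a)+\hh(\tilde gT+Z\mid Y',D).
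\end{equation}
Here $T$ has variance $2\tilde s$ given $Y'$, and $Z$ is independent of $(T,Y')$
with variance $2\sigma^2$. We bound the last term in two ways. Dropping $D$
bounds it by $\hf+\hf\log(\tilde g^2\tilde s+\sigma^2)$. Alternatively, it is at
most $\HH(T\mid Y',D)+\hh(Z)$. Since $\hf\log(2\tilde s)-\gamma\ge u\ge0$,
inequality \eqref{eq:L1} gives
\begin{equation*}
\HH(T\mid Y',D)+\hh(Z)\lesssim\hf\log(2\tilde s)-\gamma+\hf\log(2\sigma^2).
\end{equation*}
The two bounds together show that
\begin{equation}\label{eq:doubling}
\hh(\tilde gT+Z\mid Y',D)\lesssim\mu+1 .
\end{equation}
Now \eqref{eq:mu}, \eqref{eq:Ksplit} and \eqref{eq:doubling} give
$K\lesssim\frac32+\hq(N_1)$. Using the second entry of $\mu$ and
$\gamma=\hf\log s-u$, we also obtain
\begin{equation*}
K\lesssim1+u+\hf\log\frac{(1+c^2a)\tilde s\sigma^2}{s}
=1+u+\hf\log\bigl(1+(c^2+g^2)b\bigr)\le\tfrac32+u .
\end{equation*}

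(c) We have $\sigma^2\le1+g^2b\le2$ and
$\tilde g^2\tilde s+\sigma^2\le g^2s+1+g^2b=1+\rho_2$. Since $\tilde s\le s$,
inequality \eqref{eq:L1} gives $\HH(\tilde U\mid Q)\lesssim u$. The difference
$N_1'-N_1$ again has the form $\tilde gT+Z$, with variances $2\tilde s$ and
$2\sigma^2$ and with $T\bmod\Lambda$ determined by $Q$. The argument for
\eqref{eq:doubling}, without $Y'$, shows that $\hq(N_1'-N_1)\lesssim\mu+1$. Since
\eqref{eq:mu} holds for $N_1'$ as well, \eqref{eq:double} follows.
\end{IEEEproof}

\subsection{Proof of the Gap \eqref{eq:gapB} in Theorem~\ref{th:bc}}
\label{app:bc}

Take a point of $\mathcal{O}_B$ and build the inputs from its auxiliary rates.
Let $N_1$ and $N_2$ be the structured noises, let $N_1'$ and $N_2'$ be fresh
copies as in Lemma~\ref{lem:noise}(c), and put $N_0=N_1'+N_2'$. The relay forms
$\hat Y_\tau=Y_R+N_\tau$ for $\tau=0,1,2$. The common link carries a hash of
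$\hat Y_\tau$ of rate $\nu_\tau$ for each $\tau$, and private link $i$ carries a
further hash of $\hat Y_i$. Receiver $i$ uses $\cD_i=\{0,i\}$, with hash rates
$\nu_0$ and $\C_i'$. We analyze user 1, writing $\eta=\eta_1$ and $r=r_1$.

(i) \emph{Reduction to one term}: By data processing and \eqref{eq:double},
\begin{equation*}
\hq(N_0-N_1)-\hq(N_0)=\tfrac1mI(N_1;N_0-N_1\mid Q)
\le\tfrac1mI(N_1;N_1'-N_1\mid Q)\lesssim1 .
\end{equation*}
Since $\hat Y_0-\hat Y_1=N_0-N_1$, it follows from \eqref{eq:three} and
\eqref{eq:K} that
\begin{equation*}
\hq(Y_1,\hat Y_0,\hat Y_1\mid X_1)\lesssim
w_2+\tfrac52+\hq(N_0)+\min\{\hq(N_1),u_2\}.
\end{equation*}
Insert this in \eqref{eq:ghf}. The term $\cS=\{0,1\}$ is $\gtrsim R_1-\frac52$ by
\eqref{eq:three} and \eqref{eq:B1}. For $\cS=\emptyset$ and $\cS=\{0\}$, the
expression in braces is at least $\hq(Y_1,Y_R)+\hq(N_0)$. These two terms are
therefore $\gtrsim R_1-\frac52$ by \eqref{eq:three} and \eqref{eq:B2}. The term
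$\cS=\{1\}$ is $\gtrsim J+\C_1'-w_2-\frac52$, where
\begin{equation*}
J=\hq(Y_1,\hat Y_0)-\hq(N_0).
\end{equation*}
It remains to prove
\begin{equation}\label{eq:goal}
J+\C_1'-w_2\gtrsim R_1-\hf\log\bigl(32(1+\min\{\eta,r\})\bigr).
\end{equation}

(ii) \emph{The case $\eta\le6(1+r)$}: The entropy of $N_0$ is at most the
entropy of its two lattice components plus that of its Gaussian component. By
Lemma~\ref{lem:noise}(c),
\begin{equation*}
\hq(N_0)\lesssim u_1+u_2+\hf\log(\sigma_1^2+\sigma_2^2)\le u_1+u_2+1 .
\end{equation*}
Also $\hq(Y_1,\hat Y_0)\ge\hq(Y_1,Y_R)\gtrsim R_1+w_2+u_2$ by \eqref{eq:B2}.
Hence $J-w_2\gtrsim R_1-u_1-1$. By \eqref{eq:B4},
$u_1\le\C_1'+\hf\log(2+\eta)$. Thus
\begin{equation*}
J+\C_1'-w_2\gtrsim R_1-\hf\log(8+4\eta).
\end{equation*}
In the present case $8+4\eta$ is at most both $32(1+\eta)$ and $32(1+r)$. This
proves \eqref{eq:goal}.

(iii) \emph{The case $\eta>6(1+r)$}: Now $\min\{\eta,r\}=r$. The variance of
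$N_0$ is at most
\begin{equation*}
q:=2+\rho_1+\rho_2=(1+\rho_2)(1+r).
\end{equation*}
Let $G=Y_R+N$, where $N$ is a fresh white Gaussian vector of variance $q$. Since
$G-\hat Y_0=N-N_0$ has variance at most $2q$,
\begin{equation*}
\hq(Y_1,G)+\hq(N_0)\le\hq(Y_1,G,\hat Y_0)\le\hq(Y_1,\hat Y_0)+\hf\log(2q).
\end{equation*}
For input variances $x$ and $y$, the covariance of $(Y_1,G)$ has determinant
\begin{equation*}
(1+q)(1+\SNR_1x+\INR_2y)+g_1^2x+g_2^2y+\Delta_1^2xy .
\end{equation*}
Lemma~\ref{lem:input} therefore gives
\begin{equation}\label{eq:Phi}
J\gtrsim\env{\Phi}{1}-\hf,\qquad
\Phi(x,y)=\hf\log\Bigl(1+\SNR_1x+\INR_2y
+\frac{g_1^2x+g_2^2y+\Delta_1^2xy}{q}\Bigr).
\end{equation}

Suppose first that $\rho_2\le2$, so that $q\le3(1+r)$. Since
$\Phi\ge F_1-\hf\log q$, inequality \eqref{eq:B2} gives
$J-w_2\gtrsim R_1-\hf\log(6(1+r))$. This implies \eqref{eq:goal}.

Suppose next that $\rho_2>2$. Then $\rho_1/\rho_2\le\frac32r$, and
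\begin{equation*}
\frac{h_{21}^2g_1^2}{h_{11}^2g_2^2}\le\frac{\rho_1}{\rho_2\,\eta}\le\frac14 .
\end{equation*}
Hence $|\Delta_1|\ge|h_{11}g_2|/2$, and
\begin{equation*}
\frac{\Delta_1^2}{q}\ge\frac{\SNR_1\,\rho_2(1+\INR_2)}{4(1+\rho_2)(1+r)}
\ge\frac{\SNR_1(1+\INR_2)}{6(1+r)} .
\end{equation*}
It follows that, for every $x\ge0$ and every $l$,
\begin{equation}\label{eq:clean}
t_{2,l}+\Phi(x,v_{2,l})\ge w_2+f_1(x,0)-\hf\log\bigl(6(1+r)\bigr).
\end{equation}
For $l=0$, use the preceding display and $w_2\le\hf\log(1+\INR_2)$. For $l\ge1$,
use $t_{2,l}\ge w_2$ and $\Phi(x,y)\ge f_1(x,0)$.

Finally, for every $j$,
\begin{equation}\label{eq:own}
R_1\le t_{1,j}+f_1(v_{1,j},0)+\C_1'+\hf .
\end{equation}
For $j=1,2$, this follows from \eqref{eq:B3} and $f_1(x,a_2)\le f_1(x,0)+\hf$.
For $j=0$, use \eqref{eq:B3} with $j=1$ together with
\begin{equation*}
w_1+f_1(a_1,a_2)\le\hf\log\bigl(2(1+\INR_1)+\SNR_1\bigr)\le f_1(1,0)+\hf,
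\end{equation*}
where the last step holds because $\eta>2$. Combining \eqref{eq:Phi},
\eqref{eq:clean} and \eqref{eq:own} gives
$J+\C_1'-w_2\gtrsim R_1-\hf\log(24(1+r))$, which implies \eqref{eq:goal}.

User 2 is treated symmetrically in the same scheme. Letting $m\to\infty$
completes the proof.

\subsection{Proof of Corollary~\ref{cor:gdof}}\label{app:gdof}

Since $r_1=r_2=1$, Theorem~\ref{th:bc} allows us to maximize $R_1+R_2$ over
$\mathcal{O}_B$. This is a linear program with a fixed constraint matrix, so its
value is Lipschitz in the right-hand sides wherever it is feasible. We may
therefore replace each logarithm by its exponent. The exponent of $\Delta_i^2$
is $\beta+M$.

By convexity and symmetry, we may give both users the same normalized parameters
$d,w,u,\nu$, where $d$ is the GDoF per user. The normalized value of $\nu_0$ is
then taken to be $\kappa_0-2\nu$, with $0\le\nu\le\kappa_0/2$. Put
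$\kappa^+=\kappa+\kappa_0-\nu$ and $\kappa^-=\kappa+\nu$, so that
$\kappa^-\le\kappa^+$. The exponents of $f_i(v_{i,j},v_{k,l})$ and
$F_i(v_{i,j},v_{k,l})$, with rows $j$ and columns $l$, are
\begin{equation*}
\begin{pmatrix}
M&1&1\\ \max\{\alpha,1-\alpha\}&p&p\\ \max\{\alpha,1-\beta\}&L-\beta&L-\beta
\end{pmatrix},
\qquad
\begin{pmatrix}
\beta+M&\beta+p&L\\ \beta+p&\beta-\alpha+p&L-\alpha\\ L&L-\alpha&L-\beta
\end{pmatrix}.
\end{equation*}
Using $w\le\alpha$ and $M=\alpha+p$ to remove redundant constraints, we are left
with
\begin{gather}
0\le w\le\alpha,\qquad 0\le u\le\min\{\beta-\alpha,\ p+\kappa^-\},\nonumber\\
d\le\kappa^++\min\bigl\{M-w,\ \psi,\ u+\max\{\alpha,1-\beta\}\bigr\},
\label{eq:G1}\\
d\le w+\min\bigl\{p+\kappa^-,\ L-\alpha,\ \beta-\alpha+p-u,\ u+L-\beta\bigr\}.
\label{eq:G2}
\end{gather}

Averaging the last two entries in \eqref{eq:G2} shows that the minimum there is
at most
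\begin{equation*}
\omega=\min\Bigl\{p+\kappa^-,\ \frac{L+M}2-\alpha\Bigr\}.
\end{equation*}
We have $L-\beta\le p\le\omega\le L-\alpha$. Hence $u=\omega-(L-\beta)$ is
feasible, attains $\omega$, and makes the last entry in \eqref{eq:G1} at least
$\max\{\alpha,p\}\ge\psi$. With this choice, eliminating $w$ leaves
\begin{gather*}
d\le\psi+\kappa+\kappa_0-\nu,\qquad d\le M+\kappa+\nu,\qquad 2d\le L+M,\\
2d\le M+p+2\kappa+\kappa_0,\qquad 2d\le\frac{L+M}2+p+\kappa+\kappa_0-\nu .
\end{gather*}
These five inequalities imply that $2d$ is at most the right-hand side of
\eqref{eq:gdof}.

Conversely, let $2d$ equal that value and take $\nu=(d-M-\kappa)^+$. The second,
third and fourth inequalities hold, and the fourth gives $\nu\le\kappa_0/2$. If
$\nu=0$, the first and fifth hold by \eqref{eq:gdof}. If $\nu>0$, the first
follows from the fourth because $p\le\psi$, and the fifth follows by adding half
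of the third to the fourth.

\end{document}
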